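\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ker}{\mathrm{Ker}}

\begin{document}

\title[A Short Proof of a Braided Milnor-Moore Theorem]{A Short Proof of the Milnor-Moore Type Theorem for Primitively Generated Braided Bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardizzoni proved that a primitively generated braided bialgebra can be recovered as the universal enveloping algebra of its infinitesimal braided Lie algebra. This enveloping algebra is the limit of a tower of quotients of a tensor algebra. We give a short proof, for an arbitrary field and an arbitrary braiding, by showing that every relation of degree at most $n+1$ already holds in the $n$-th term of the tower. The argument uses neither the coradical filtration nor the Heyneman-Radford theorem, and the primitive elements of the limit are never computed.
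\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textbf{The main idea.} We work over an arbitrary field $K$. Braided bialgebras \cite{Ta} are bialgebras in which a solution of the Yang-Baxter equation takes the place of the flip. They occur, for instance, as the diagrams of pointed Hopf algebras in the lifting method \cite{AS}. In characteristic zero, the theorem of Milnor and Moore \cite[Theorem 5.18]{MM} describes an ordinary bialgebra generated by its primitive elements as the enveloping algebra of a Lie algebra. Ardizzoni found a braided counterpart \cite[Theorem 6.9]{Ar1}, which goes as follows.

Let $A$ be a braided bialgebra and let $P$ be its space of primitive elements, with the induced braiding $c_P$. The braided tensor algebra $U^{[0]}=T(P,c_P)$ maps to $A$. A primitive element of $U^{[0]}$ has a value in $A$, and this value lies in $P$, which is also a subspace of $U^{[0]}$. Identifying each primitive element with its value gives a quotient $U^{[1]}$, which again maps to $A$. New primitive elements may appear in $U^{[1]}$, so the operation is repeated:
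\[
U^{[0]}\longrightarrow U^{[1]}\longrightarrow U^{[2]}\longrightarrow\cdots.
\]
The evaluation maps $b^{[n]}:P(U^{[n]})\to P$ form the bracket $b_P$ of the \emph{infinitesimal braided Lie algebra} of $A$. The limit of the tower is its \emph{universal enveloping algebra} $U(P,c_P,b_P)$. The theorem says that $U(P,c_P,b_P)\cong A$ whenever $P$ generates $A$.

Our proof is an induction on the degree of a relation. Suppose that $U^{[n]}\to A$ is injective in degrees at most $n+1$, and let $x$ be a relation of $A$ of degree at most $n+2$. The reduced coproduct of $x$ involves only factors of degree at most $n+1$. It vanishes in $A\otimes A$, so it vanishes in $U^{[n]}\otimes U^{[n]}$. Thus $x$ is primitive in $U^{[n]}$ and has value zero, and the next step kills it.

\medskip
\textbf{The results in detail.} Section \ref{sec:prelim} fixes the notation.

Section \ref{sec:ideals} provides the quotients needed to build the tower. They all come from one rule for moving a subspace across a product (Lemma \ref{lem:cross}). This rule takes the place of the separate inductions and of the coideal computation in \cite[Sections 3 and 4]{Ar1}.

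Section \ref{sec:env} recalls Ardizzoni's definitions and constructs the infinitesimal braided Lie algebra. The bracket axioms turn out to be restrictions of the fact that $U^{[n]}\to A$ commutes with the braidings (Proposition \ref{prop:inf}).

Section \ref{sec:main} contains the induction above (Lemma \ref{lem:degree}) and the main result (Theorem \ref{thm:main}). The same lemma bounds the number of steps needed in terms of the degrees of the defining relations (Corollary \ref{cor:finite}).

Apart from linear algebra, we take for granted only the standard construction of the braided tensor algebra, which is needed to state the theorem.

\medskip
\textbf{Earlier work.} The theorem, the tower and the notion of bracket are due to Ardizzoni \cite{Ar1}. A class of braidings for which one step suffices is treated in \cite{Ar2}. The proof in \cite{Ar1} has three parts.
\begin{itemize}
\item The whole of $A$ is made into a braided Lie algebra, using a second tower that starts from $T(A,c)$. Morphisms of brackets are then used to restrict this structure to $P$ and to obtain a universal property \cite[6.1--6.7]{Ar1}.
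\item The primitive elements of the limit are determined \cite[Theorem 5.3 and Corollary 5.6]{Ar1}.
\item The limit is a connected coalgebra \cite[Proposition 5.8]{Ar2}, so the Heyneman-Radford theorem \cite[Lemma 5.3.3]{Mo} gives injectivity.
\end{itemize}
These results have their own interest, but none of them is needed here. The recursion we use for $b_P$ is the one outlined in the introduction of \cite{Ar1}, and we verify it directly.

Chains of ideals generated by skew-primitive relations go back to Kharchenko \cite[Section 3]{Kh1}. In \cite[Proposition 6.13]{Ar1} the main theorem is used to show that the analogous chain exhausts the relations of $A$, whereas we argue in the opposite direction. The principle that a relation of lowest degree is primitive is well known. It underlies the usual proof of the Heyneman-Radford theorem and is in constant use for Nichols algebras. Our point is that, applied to the finite stages of the tower with the filtration by word length, it gives the theorem at once. The length of such towers is studied under the name of combinatorial rank, see \cite{KA,Ar3}, and we claim no priority for degree bounds in those settings.

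Westerland \cite[Theorem 1]{We} has obtained a related theorem, in which the enveloping algebra is formed in one step by means of a braided operad. That statement assumes characteristic zero and that the braid groups act through finite quotients.

\section{Preliminaries}\label{sec:prelim}

Tensor products are over $K$, and the name of a space also denotes its identity map. We use three facts from linear algebra: a tensor product of injective maps is injective; $\Ker(B\otimes g)=B\otimes\Ker\,g$ and $\Ker(g\otimes B)=\Ker\,g\otimes B$; and $(X\otimes B)\cap(B\otimes Y)=X\otimes Y$ for subspaces $X,Y\subseteq B$.

\begin{defn}[\cite{Ta}]
A \textbf{braided vector space} is a space $V$ with a linear map $c:V\otimes V\to V\otimes V$, not necessarily invertible, such that $c_1c_2c_1=c_2c_1c_2$, where $c_1=c\otimes V$ and $c_2=V\otimes c$.

A \textbf{braided bialgebra} is a braided vector space $(B,c)$ which is an algebra $(B,m,1)$ and a coalgebra $(B,\Delta,\varepsilon)$, subject to
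\begin{align}
c(m\otimes B)&=(B\otimes m)c_1c_2, & c(B\otimes m)&=(m\otimes B)c_2c_1,\label{eq:m}\\
c(1\otimes x)&=x\otimes1, & c(x\otimes1)&=1\otimes x,\label{eq:u}\\
(B\otimes\Delta)c&=c_1c_2(\Delta\otimes B), & (\Delta\otimes B)c&=c_2c_1(B\otimes\Delta),\label{eq:D}\\
(B\otimes\varepsilon)c&=\varepsilon\otimes B, & (\varepsilon\otimes B)c&=B\otimes\varepsilon,\notag
\end{align}
and such that $\varepsilon:B\to K$ and $\Delta:B\to B\otimes_cB$ are algebra maps. Here $B\otimes_cB$ is $B\otimes B$ with the product $(m\otimes m)(B\otimes c\otimes B)$. A \textbf{morphism} is an algebra and coalgebra map $f$ with $c(f\otimes f)=(f\otimes f)c$.
\end{defn}

Put
\[
\delta(x):=\Delta(x)-x\otimes1-1\otimes x,\qquad P(B):=\Ker\,\delta .
\]
The elements of $P(B)$ are called \textbf{primitive}, and $\varepsilon$ vanishes on them. We call $B$ \textbf{primitively generated} if $P(B)$ generates it as an algebra. A morphism $f$ satisfies $\delta f=(f\otimes f)\delta$, so it sends primitive elements to primitive elements.

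\begin{defn}
A \textbf{braided ideal} of $B$ is a two-sided ideal $J$ such that, with $D:=J\otimes B+B\otimes J$,
\[
c(D)\subseteq D,\qquad\Delta(J)\subseteq D,\qquad\varepsilon(J)=0.
\]
\end{defn}

Since $D$ is the kernel of $B\otimes B\to B/J\otimes B/J$, these conditions say exactly that the structure maps descend to $B/J$. The axioms descend with them, so $B/J$ is a braided bialgebra, and a morphism that vanishes on $J$ induces a morphism on $B/J$. The union of an increasing chain of braided ideals is a braided ideal.

\begin{defn}
Let $(V,c)$ be a braided vector space. The \textbf{braided tensor algebra} $T=T(V,c)$ is the algebra $\bigoplus_{d\geq0}V^{\otimes d}$ with its standard braided bialgebra structure: the braiding extends $c$ according to \eqref{eq:m} and \eqref{eq:u}, and the elements of $V$ are primitive (see \cite[Section 1]{AMS}). We write $T_{(d)}:=\bigoplus_{r\leq d}V^{\otimes r}$.
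\end{defn}

The counit of $T$ is the projection onto degree zero, and $\Delta$ preserves the total degree. For $x\in V^{\otimes d}$ with $d\geq1$, the counit axiom shows that the components of $\Delta(x)$ of bidegrees $(d,0)$ and $(0,d)$ are $x\otimes1$ and $1\otimes x$. Hence
\begin{equation}\label{eq:deg}
\delta\bigl(T_{(d+1)}\cap\Ker\,\varepsilon\bigr)\subseteq T_{(d)}\otimes T_{(d)}\qquad(d\geq0).
\end{equation}

\section{Categorical subspaces and braided ideals}\label{sec:ideals}

The aim of this section is to produce braided ideals in a braided bialgebra $B$. It pays to treat Takeuchi's notion of categorical subspace as a symmetric relation between two subspaces.

\begin{defn}
Two subspaces $X,Y\subseteq B$ \textbf{cross} each other if
\[
c(X\otimes Y)\subseteq Y\otimes X\qquad\text{and}\qquad c(Y\otimes X)\subseteq X\otimes Y.
\]
A subspace is \textbf{categorical} if it crosses $B$.
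\end{defn}

Part (1) of the next lemma isolates the calculation behind \cite[Lemma 3.9 and Proposition 3.10]{Ar1}. Parts (2) and (3) are known, see \cite[Definition 3.3]{Ar1} and \cite[Lemma 2.10]{Ar2}.

\begin{lem}\label{lem:cross}
Let $X,Y,Z$ be subspaces of $B$.
\begin{enumerate}
\item If $X$ crosses $Y$ and $Z$, then it crosses $YZ$. If $X$ crosses a subspace that generates $B$ as an algebra, then $X$ is categorical.
\item Any two categorical subspaces cross each other.
\item $P(B)$ is categorical.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:m},
\begin{align*}
c(YZ\otimes X)&=(B\otimes m)c_1c_2(Y\otimes Z\otimes X)\subseteq X\otimes YZ,\\
c(X\otimes YZ)&=(m\otimes B)c_2c_1(X\otimes Y\otimes Z)\subseteq YZ\otimes X.
\end{align*}
The subspaces that cross $X$ are also closed under sums, and they include $K1$ by \eqref{eq:u}. This gives the second assertion.

(2) If $X$ and $Y$ are categorical, then $c(X\otimes Y)\subseteq(Y\otimes B)\cap(B\otimes X)=Y\otimes X$, and the same holds with $X$ and $Y$ exchanged.

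(3) By \eqref{eq:u}, the identities \eqref{eq:D} remain true when $\Delta$ is replaced by $x\mapsto x\otimes1$ or by $x\mapsto1\otimes x$. They therefore hold for $\delta$. The first gives $c(P(B)\otimes B)\subseteq\Ker(B\otimes\delta)=B\otimes P(B)$, and the second gives $c(B\otimes P(B))\subseteq P(B)\otimes B$.
\end{proof}

By (2) and (3), $P=P(B)$ crosses itself, so $c$ restricts to a braiding $c_P$ on $P$. The next statement corresponds to \cite[Theorem 4.11]{Ar1}; for ideals generated by primitive elements in a tensor algebra see also \cite{Kh2}.

\begin{prop}\label{prop:ideal}
Suppose that $B$ is generated by a subspace $V\subseteq Q:=P(B)$ that crosses itself. Then $Q$ crosses $V$. If a linear map $\beta:Q\to V$ satisfies
\begin{equation}\label{eq:br}
\begin{aligned}
c(\beta\otimes V)&=(V\otimes\beta)c&&\text{on }Q\otimes V,\\
c(V\otimes\beta)&=(\beta\otimes V)c&&\text{on }V\otimes Q,
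\end{aligned}
\end{equation}
then the ideal generated by $S:=(\Id-\beta)(Q)$ is a braided ideal.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cross}, both $V$ and $Q$ are categorical, so they cross each other.

The identities \eqref{eq:br} hold with $\Id-\beta$ in place of $\beta$, so $S$ crosses $V$. By Lemma \ref{lem:cross}(1), $S$ crosses $B$. Now $B$ crosses both $S$ and itself, so by the same lemma it crosses $J:=BSB$. Hence $c$ preserves $D:=J\otimes B+B\otimes J$.

It follows that $B\otimes c\otimes B$ preserves the span of the fourfold tensors with at least one factor in $J$. Since $m\otimes m$ maps this span into $D$, the space $D$ is an ideal of $B\otimes_cB$. The elements of $S$ are primitive, so $\Delta(S)\subseteq D$ and $\varepsilon(S)=0$. As $\Delta$ and $\varepsilon$ are algebra maps, $\Delta(J)\subseteq D$ and $\varepsilon(J)=0$.
\end{proof}

\section{Universal enveloping algebra}\label{sec:env}

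We first recall the objects that appear in the theorem, and then attach them to a braided bialgebra.

\begin{defn}[{\cite[Definitions 5.1, 5.2 and 5.4]{Ar1}}]\label{def:bracket}
Let $(V,c)$ be a braided vector space and set $U^{[0]}:=T=T(V,c)$. Once a quotient braided bialgebra $\pi^{[n]}:T\to U^{[n]}$ is given, write
\[
i^{[n]}:=\pi^{[n]}|_V,\qquad V^{[n]}:=i^{[n]}(V),\qquad P^{[n]}:=P(U^{[n]}).
\]
Then $V^{[n]}$ lies in $P^{[n]}$, crosses itself and generates $U^{[n]}$. Suppose that $b^{[n]}:P^{[n]}\to V$ is a linear map such that $\beta=i^{[n]}b^{[n]}:P^{[n]}\to V^{[n]}$ satisfies \eqref{eq:br} in $U^{[n]}$. By Proposition \ref{prop:ideal},
\begin{equation}\label{eq:step}
U^{[n+1]}:=\frac{U^{[n]}}{\bigl(z-i^{[n]}b^{[n]}(z)\ \big|\ z\in P^{[n]}\bigr)}
\end{equation}
is again a quotient braided bialgebra of $T$.

A sequence $b=(b^{[n]})_{n\geq0}$ of such maps is a \textbf{bracket} on $(V,c)$. Its \textbf{universal enveloping algebra} is the braided bialgebra
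\[
U(V,c,b):=\varinjlim U^{[n]}=T\Big/\bigcup_{n\geq0}\Ker\,\pi^{[n]}.
\]
The triple $(V,c,b)$ is a \textbf{braided Lie algebra} if the canonical map $V\to U(V,c,b)$ is injective.
\end{defn}

From now on $A$ is a braided bialgebra, $P:=P(A)$ and $T:=T(P,c_P)$. We denote by $\varphi:T\to A$ the algebra map that extends the inclusion of $P$.

\begin{prop}\label{prop:inf}
There is a unique bracket $b_P=(b^{[n]})_{n\geq0}$ on $(P,c_P)$ such that, for every $n$, the map $\varphi$ induces a morphism $\varphi^{[n]}:U^{[n]}\to A$ and
\[
b^{[n]}(z)=\varphi^{[n]}(z)\qquad(z\in P^{[n]}).
\]
Moreover, $\varphi$ induces a morphism $\varphi^{[\infty]}:U(P,c_P,b_P)\to A$, and $(P,c_P,b_P)$ is a braided Lie algebra.
\end{prop}

\begin{proof}
We start with the standard fact that $\varphi^{[0]}=\varphi$ is a morphism. By \eqref{eq:m} and \eqref{eq:u}, a product of $r$ elements of $P$ is braided past a product of $s$ elements of $P$ by the same $rs$ applications of $c_P$ in $T$ as in $A$. So $\varphi$ commutes with the braidings, and $\varphi\otimes\varphi:T\otimes_cT\to A\otimes_cA$ is an algebra map. The algebra maps $\Delta\varphi$ and $(\varphi\otimes\varphi)\Delta$ agree on $P$, hence everywhere, and so do $\varepsilon\varphi$ and $\varepsilon$.

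Suppose that $U^{[n]}$ and $f:=\varphi^{[n]}$ have been constructed. Since $f(P^{[n]})\subseteq P$, we can, and must, take $b^{[n]}:=f|_{P^{[n]}}$. Put $\beta:=i^{[n]}b^{[n]}$. As $fi^{[n]}$ is the inclusion of $P$ in $A$,
\[
f\text{ is injective on }V^{[n]}\qquad\text{and}\qquad f\beta=f\text{ on }P^{[n]}.
\]
In each identity of \eqref{eq:br}, both sides take values in $V^{[n]}\otimes V^{[n]}$, where $f\otimes f$ is injective. After composition with $f\otimes f$, both sides become $c(f\otimes f)=(f\otimes f)c$. Hence \eqref{eq:br} holds and $U^{[n+1]}$ is defined. Since $f\beta=f$, the map $f$ vanishes on the ideal in \eqref{eq:step} and induces $\varphi^{[n+1]}$.

Thus $\varphi$ vanishes on every $\Ker\,\pi^{[n]}$, which yields $\varphi^{[\infty]}$. The composite $P\to U(P,c_P,b_P)\to A$ is the inclusion, so its first factor is injective.
\end{proof}

\begin{defn}
The triple $(P,c_P,b_P)$ is the \textbf{infinitesimal braided Lie algebra} of $A$.
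\end{defn}

\begin{rem}
This is the same object as in \cite[Definition 6.6]{Ar1}. There, too, $b^{[n]}$ is the restriction to $P^{[n]}$ of an algebra map $U^{[n]}\to A$ that extends the inclusion of $P$, namely the map written $\varphi^{[n]}U_\lambda^{[n]}$ in the proof of \cite[Theorem 6.5]{Ar1}. There is only one such algebra map, so the two brackets agree by induction on $n$.
\end{rem}

\section{The main result}\label{sec:main}

We keep the notation of Proposition \ref{prop:inf}. The following lemma says that each step of the tower captures the relations of one more degree.

\begin{lem}\label{lem:degree}
For every $n\geq0$, the map $\varphi^{[n]}$ is injective on $F_n:=\pi^{[n]}(T_{(n+1)})$. Equivalently,
\[
T_{(n+1)}\cap\Ker\,\varphi\subseteq\Ker\,\pi^{[n]}.
\]
\end{lem}

\begin{proof}
For $n=0$ we have $F_0=K\oplus P$. The map $\varphi$ is injective on it, because $\varepsilon(1)=1$ and $\varepsilon(P)=0$ in $A$.

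Assume the statement for $n$. Let $x\in T_{(n+2)}$ with $\varphi(x)=0$, and put $z:=\pi^{[n]}(x)$. Since $\varepsilon(x)=\varepsilon\varphi(x)=0$, the inclusion \eqref{eq:deg} gives
\[
\delta(z)=(\pi^{[n]}\otimes\pi^{[n]})\delta(x)\in F_n\otimes F_n.
\]
By the induction hypothesis $\varphi^{[n]}\otimes\varphi^{[n]}$ is injective on $F_n\otimes F_n$, while
\[
(\varphi^{[n]}\otimes\varphi^{[n]})\delta(z)=\delta\varphi^{[n]}(z)=\delta\varphi(x)=0.
\]
Hence $\delta(z)=0$. So $z\in P^{[n]}$ and $b^{[n]}(z)=\varphi(x)=0$. Then $z=z-i^{[n]}b^{[n]}(z)$ is one of the generators of the ideal in \eqref{eq:step}, and $\pi^{[n+1]}(x)=0$.
\end{proof}

We can now prove Ardizzoni's theorem.

\begin{thm}[{\cite[Theorem 6.9]{Ar1}}]\label{thm:main}
Let $A$ be a primitively generated braided bialgebra with infinitesimal braided Lie algebra $(P,c_P,b_P)$. Then
\[
\varphi^{[\infty]}:U(P,c_P,b_P)\longrightarrow A
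\]
is an isomorphism of braided bialgebras.
\end{thm}

\begin{proof}
Every element of $\Ker\,\varphi$ lies in some $T_{(n+1)}$, hence in $\Ker\,\pi^{[n]}$ by Lemma \ref{lem:degree}. So the morphism $\varphi^{[\infty]}$ is injective. It is surjective because $P$ generates $A$.
\end{proof}

The lemma also tells us when the tower can be stopped.

\begin{cor}\label{cor:finite}
Let $A$ be primitively generated. If $\Ker\,\varphi$ is generated as an ideal by a subset of $T_{(d)}$, where $d\geq1$, then $\varphi^{[d-1]}:U^{[d-1]}\to A$ is an isomorphism.
\end{cor}

\begin{proof}
By Lemma \ref{lem:degree} the generators lie in the ideal $\Ker\,\pi^{[d-1]}$. So $\Ker\,\varphi=\Ker\,\pi^{[d-1]}$, and the surjective morphism $\varphi^{[d-1]}$ is injective.
\end{proof}

\end{document}
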